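# Local Cohomology and the Powers of an Ideal

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $R=k[X_1,\ldots,X_n]$ be a polynomial ring over a field and $I\subset R$ an ideal. The module $H^i_I(R)$ is the direct limit of the modules $\operatorname{Ext}^i_R(R/J,R)$, where $J$ runs over the ideals with the same radical as $I$. Adapting the terminology of Dao, De Stefani and Ma [2021], we call $J$ *full* if the natural maps
$$\operatorname{Ext}^i_R(R/J,R)\longrightarrow H^i_J(R)$$
are injective for all $i$.

For a squarefree monomial ideal $B=(m_1,\ldots,m_r)$, Mustață [2000] proved that $B^{[d]}=(m_1^d,\ldots,m_r^d)$ is full, and that the image is the part of $H^i_B(R)$ of degree $\geq(-d,\ldots,-d)$. Eisenbud, Mustață and Stillman [2000, Questions 6.1 and 6.2] asked for which ideals local cohomology is such a union of Ext modules, and which ideals are full. They left the second question open even for monomial ideals.

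Since $B^{rd}\subset B^{[d]}\subset B^d$, Mustață's theorem also controls the ordinary powers: a class at $B^d$ that vanishes in the limit vanishes already at $B^{rd}$. Our first result, Theorem 1.1, extends this to all ideals. *For every $I$ there is a constant $c$ such that, for all $i$ and $d$, the module*
$$\operatorname{Im}\bigl(\operatorname{Ext}^i_R(R/I^d,R)\longrightarrow \operatorname{Ext}^i_R(R/I^{cd},R)\bigr)$$
*injects into $H^i_I(R)$.* In characteristic zero we also locate these submodules: up to a linear change of index, they agree with any good filtration of the $\mathcal D$-module $H^i_I(R)$. The bound $cd$ cannot be replaced by $d+c$. The base field is needed as well, since over $\mathbf Z$ the growth can be exponential.

One would like to have injectivity itself, for some sequence of thickenings of $I$. Our second result, Theorem 2.1, shows that this is impossible. *Over every field there is a prime ideal in five variables that is not the radical of any full ideal.* In characteristic different from $2$, it defines the Veronese surface in $\mathbf P^4$.

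The other results concern monomial ideals. Theorem 3.1 identifies the map from Ext to local cohomology, for every monomial ideal, with a map of Tor modules. This gives its kernel and image, and it contains Mustață's theorem. We use it to show that the Frobenius powers can often be replaced by ordinary powers. *If $B$ comes from a binary clutter with the max-flow min-cut property, then every $B^d$ is full* (Theorem 4.1). These are exactly the squarefree ideals whose powers are full and remain so when variables are set to zero, and it suffices to test a single $d\geq 2$ (Theorem 4.3).

For example, take the ideal of the four paths through a bridge network,
$$B=(X_1X_2,\ X_3X_4,\ X_1X_4X_5,\ X_2X_3X_5).$$
The minimal cuts are $\{1,3\}$, $\{2,4\}$, $\{1,4,5\}$ and $\{2,3,5\}$. For $a\in\mathbf N^5$, put $\alpha=-a-(1,\ldots,1)$ and give a cut $K$ the weight $\sum_{j\in K}a_j$. Then $H^3_B(R)_\alpha$ has dimension $2$, and $\operatorname{Ext}^3_R(R/B^d,R)_\alpha$ is a subspace of it. This subspace is zero unless both two-element cuts have weight $<d$. In that case its dimension is the number of three-element cuts of weight $<d$. In contrast, no power $d\geq2$ of $(X_1X_2,X_2X_3,X_3X_4)$ is full.

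Fullness was known for several special classes of ideals. These include squarefree monomials in a regular sequence (Lyubeznik [1984]), ideals of $F$-pure rings and their Frobenius powers (Singh and Walther [2007]), ideals of Du Bois singularities (Ma, Schwede and Shimomoto [2017]), and powers of generic maximal minors in characteristic zero (Raicu, Weyman and Witt [2014]). Raicu [2021] determined the full monomial ideals that are invariant under the symmetric group. Dao, De Stefani and Ma [2021] showed that in characteristic $p$ one full ideal yields a cofinal sequence of them.

For projective local complete intersections in characteristic zero, Bhatt, Blickle, Lyubeznik, Singh and Zhang [2019] proved stabilization in each fixed degree. Chen, Dirks and Olano [2026] proved that the Hodge filtration is contained in the filtration by the images of the Ext modules. Theorem 1.1 gives the opposite inclusion up to a linear change of index.

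In characteristic $p$, ideals with no full thickening can also be obtained from the Witt vector obstruction of Bhatt [2014]. We know of no earlier example in characteristic zero. The ideals with no Cohen–Macaulay thickening found there by Singh and Walther [2005] and Varbaro [2013] are detected by a nonzero local cohomology module above the height, and this does not obstruct fullness.

We do not settle Question 6.1 when $\dim R/I=2$. That case contains the problem of whether every connected curve in $\mathbf P^3$ is set-theoretically Cohen–Macaulay.

Throughout, $\mathfrak m=(X_1,\ldots,X_n)$ and $[n]=\{1,\ldots,n\}$. A subset $S\subset[n]$ is identified with its incidence vector, so that $X^S=\prod_{j\in S}X_j$.

## §1. The kernel and the image for an arbitrary ideal

We write $E^i_d$ for the image of $\operatorname{Ext}^i_R(R/I^d,R)$ in $H^i_I(R)$. In characteristic zero, $\mathcal D$ is the ring of differential operators on $R$, and $\mathcal D_j$ consists of those of order $\leq j$.

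**Theorem 1.1.** *Let $R$ be a polynomial ring over a field, or a regular local ring containing a field, and let $I\neq0$ be an ideal.*

*(a) There is an integer $c\geq1$ such that, for all $i$ and all $d\geq1$, the maps*
$$\operatorname{Ext}^i_R(R/I^d,R)\to \operatorname{Ext}^i_R(R/I^{cd},R)\quad\text{and}\quad \operatorname{Ext}^i_R(R/I^d,R)\to H^i_I(R)$$
*have the same kernel.*

*(b) Suppose that $R$ is a polynomial ring of characteristic zero, and let $F_\bullet$ be a good filtration of the $\mathcal D$-module $H^i_I(R)$. There is an integer $c'$ such that $E^i_d\subset F_{c'd}$ and $F_d\subset E^i_{c'd}$ for all $d\geq1$.*

We first fix notation. Let $f_1,\ldots,f_r$ be nonzero generators of $I$, and put $f_\sigma=\prod_{j\in\sigma}f_j$. Let $C^\bullet$ be the Čech complex, with $C^j=\bigoplus_{|\sigma|=j}R_{f_\sigma}$. It is the union of the subcomplexes
$$P_t^\bullet=\bigoplus_\sigma R\,f_\sigma^{-t}.$$

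If $K(t)$ is the Koszul complex on $f_1^t,\ldots,f_r^t$, then $P_t=\operatorname{Hom}_R(K(t),R)$. For $e\geq t$, the inclusion $P_t\subset P_e$ is dual to the map $\kappa:K(e)\to K(t)$ that multiplies the basis element indexed by $\sigma$ by $f_\sigma^{e-t}$. The augmentations $\epsilon_t:K(t)\to R/I^t$ induce maps
$$\lambda_t:\operatorname{Ext}^i_R(R/I^t,R)\longrightarrow H^i(P_t).$$
These commute with the transition maps, and their limit is the usual isomorphism $H^i_I(R)\cong H^i(C)$.

The theorem will follow from two lemmas. The first uses a classical acyclic subcomplex of the Koszul complex, which goes back to Serre.

**Lemma 1.2.** *Let $R$ be any Noetherian domain. There is an integer $b\geq1$ such that, for $t\geq1$ and $e\geq bt$, there are maps*
$$\mu:H^i(P_t)\longrightarrow\operatorname{Ext}^i_R(R/I^e,R)$$
*for which $\mu\lambda_t$ and $\lambda_e\mu$ are the transition maps.*

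*Proof.* The Rees algebra $\mathcal R=\bigoplus_e I^eT^e$ is a finitely generated graded module over $A=R[Y_1,\ldots,Y_r]$, with $Y_j$ acting as $f_jT$. The modules $\operatorname{Tor}^A_j(A/(Y),\mathcal R)$ are finitely generated and killed by $(Y)$. Hence they all vanish in degrees $\geq e_0$, for some $e_0\geq 1$.

The module $A/(Y_1^t,\ldots,Y_r^t)$ has a finite filtration with quotients $(A/(Y))(-m)$, where $0\leq m\leq r(t-1)$. So the Koszul complex of $Y_1^t,\ldots,Y_r^t$ on $\mathcal R$ is exact in degrees $\geq e_0+r(t-1)$.

Take $b=e_0+r$ and $e\geq bt$. The degree $e$ part of this complex is the subcomplex $N\subset K(t)$ with $N_j=I^{e-jt}K(t)_j$. Therefore $\pi:K(t)\to K(t)/N$ is a quasi-isomorphism. Let $\iota:R/I^e\to K(t)/N$ be the inclusion of the term of homological degree zero. Put $\psi=\pi^{-1}\iota$ in the derived category, and let $\mu$ be the map induced by $\psi$.

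The augmentation $\epsilon_t$ factors through $\pi$, so $\epsilon_t\psi$ is the natural surjection $R/I^e\to R/I^t$. This proves the assertion about $\mu\lambda_t$. For $j\geq1$ we have $\kappa(K(e)_j)\subset I^{j(e-t)}K(t)_j\subset N_j$. Thus $\pi\kappa=\iota\epsilon_e$, that is, $\kappa=\psi\epsilon_e$. This proves the assertion about $\lambda_e\mu$. ∎

In the second lemma, the use of Frobenius follows Peskine and Szpiro [1973]. The use of $b$-functions on the Čech complex follows Walther [1999].

**Lemma 1.3.** *Let $R$ be as in Theorem 1.1. There is an integer $m\geq 1$ such that, for all $t\geq1$, every element of $P_t$ that is a coboundary in $C$ is a coboundary in $P_{mt}$.*

*Proof.* It suffices to treat one cohomological degree $i$.

Suppose first that the characteristic is $p>0$. The kernels of $H^i(P_1)\to H^i(P_u)$ increase with $u$, so they are constant for $u\geq u_0$. Let $q$ be a power of $p$. Base change along the $q$-th power map is exact, since $R$ is regular, and it turns $P_1\subset P_u$ into $P_q\subset P_{qu}$. Hence the kernels of $H^i(P_q)\to H^i(P_{qu})$ are also constant for $u\geq u_0$. Given $t$, choose $q$ with $t\leq q<pt$. We see that $m=pu_0$ works.

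Now suppose that the characteristic is zero. In the local case we may complete, by faithful flatness. So $R$ is a polynomial or power series ring over a field. By Bernstein [1972] and Björk [1979], each $g=f_\sigma$ satisfies an equation
$$Q(s)\,g^{s+1}=\beta(s)\,g^s,$$
with $Q(s)\in\mathcal D[s]$ and $\beta$ a nonzero polynomial with constant coefficients. Choose positive integers $a$ and $w$ such that, for all $\sigma$, the order of $Q$ is at most $w$ and $\beta(-t)\neq0$ for $t>a$. Then $g^{-t}\in\mathcal D_{w(t-a)}\,g^{-a}$ for $t\geq a$.

It follows that $G_j=\bigoplus_\sigma\mathcal D_jf_\sigma^{-a}$ defines a good filtration on each term of $C$, and that
$$P_t\subset G_{wt},\qquad G_j\subset P_{a+j}.\tag{1}$$
The differential $\partial$ of $C$ is $\mathcal D$-linear and $\operatorname{gr}\mathcal D$ is Noetherian. Therefore $\partial(G_jC^{i-1})$ and $G_jC^i\cap\partial C^{i-1}$ are two good filtrations of $\partial C^{i-1}$. So there is $h\geq 0$ with
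$$G_jC^i\cap\partial C^{i-1}\subset\partial(G_{j+h}C^{i-1})\quad\text{for all }j.$$
By (1), a coboundary lying in $P_t^i$ belongs to $\partial P^{i-1}_{a+wt+h}$. We take $m=a+w+h$. ∎

*Proof of Theorem 1.1.* Suppose that $\eta\in\operatorname{Ext}^i_R(R/I^d,R)$ vanishes in $H^i_I(R)$, and let $\eta'$ be its image in $\operatorname{Ext}^i_R(R/I^{md},R)$. Lemma 1.3 gives $\lambda_{md}(\eta')=0$. Applying $\mu$, we find that $\eta$ vanishes in $\operatorname{Ext}^i_R(R/I^{bmd},R)$. This proves (a), with $c=bm$.

For (b), let $\overline G_\bullet$ be the good filtration induced by $G_\bullet$ on $H^i(C)$. By (1) and Lemma 1.2,
$$E^i_d\subset\overline G_{wd}\qquad\text{and}\qquad\overline G_d\subset E^i_{b(a+d)}.$$
Any two good filtrations are contained in bounded shifts of each other, so (b) follows. ∎

**Remark.** Let $R$ be local of dimension $n$, with $\dim R/I>0$. By local duality, the case $i=n$ of (a) says that the saturation of $I^{cd}$ lies in $I^d$. This case is due to Swanson [2000]. Over $\mathbf C$, part (b) applies in particular to the Hodge filtration of Mustață and Popa [2022].

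**Example.** Let $B=(xy,yz,zx)\subset k[x,y,z]$, so that $H^3_B(R)=0$. The monomial $(xyz)^j$ lies in the saturation of $B^{2j}$, and it is not in $B^d$ when $3j<2d$. By local duality, the map $\operatorname{Ext}^3_R(R/B^d,R)\to\operatorname{Ext}^3_R(R/B^{2j},R)$ is nonzero for $d\leq2j<4d/3$. Thus $cd$ cannot be replaced by $d+c$ in Theorem 1.1.

The next result shows that the theorem fails for regular rings that do not contain a field. Its proof is a quantitative form of Hochster's well-known argument with the Reynolds operator.

**Proposition 1.4.** *Let $R$ be the polynomial ring over $\mathbf Z$ in the entries of a $2\times3$ matrix $X$, with maximal minors $\Delta_1,\Delta_2,\Delta_3$. Let $p$ be a prime and $I=(p,\Delta_1,\Delta_2,\Delta_3)$. Then $H^4_I(R)=0$, but there is an integer $b$ such that*
$$\operatorname{Ext}^4_R(R/I^{bd},R)\longrightarrow\operatorname{Ext}^4_R(R/I^e,R)$$
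*is nonzero whenever $bd\leq e\leq p^d/3$.*

*Proof.* Modulo $p$, the minors generate a perfect ideal of height two. So $H^3_I(R/pR)=0$ by Peskine and Szpiro [1973]. Hence $p$ is a nonzerodivisor on $H^4_I(R)$. Each element of this module is killed by a power of $p$, so the module is zero.

Let $b$ be given by Lemma 1.2. Put $\Delta=\Delta_1\Delta_2\Delta_3$, and let $\eta\in H^4(P_d)$ be the class of $p^{-d}\Delta^{-1}$. Suppose that $\mu(\eta)\in\operatorname{Ext}^4_R(R/I^{bd},R)$ vanishes at the power $e$. Then $\eta$ vanishes in $H^4(P_e)$, which means that
$$p^{e-d}\Delta^{e-1}\in(p^e,\Delta_1^e,\Delta_2^e,\Delta_3^e).$$
So there is a form $g\in R$ of degree $6(e-1)$ with
$$\Delta^{e-1}-p^dg\in(\Delta_1^e,\Delta_2^e,\Delta_3^e)\,\mathbf C[X].$$

The operator $\rho(g)=\int_{SU(2)}g(uX)\,du$ projects $\mathbf C[X]$ onto the polynomial ring $\mathbf C[\Delta_1,\Delta_2,\Delta_3]$, and it is linear over that ring. Applying it, we see that the coefficient of $\Delta^{e-1}$ in $\rho(g)$ is $p^{-d}$.

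Let $(y,z)$ be the first column of $u$. Then $g(uX)$ is a form of degree $6(e-1)$ in $y,z,\bar y,\bar z$ with coefficients in $R$. The only monomials with nonzero integral are $|y|^{2i}|z|^{2j}$, with $i+j=3e-3$. Their integrals are $\int_0^1t^i(1-t)^j\,dt$, which lie in $L^{-1}\mathbf Z$ for $L=\operatorname{lcm}(1,\ldots,3e-2)$. Thus $L\rho(g)\in R$.

For a diagonal term order, the leading monomials of the three minors are algebraically independent and have coefficient $\pm1$. Therefore $R\cap\mathbf C[\Delta_1,\Delta_2,\Delta_3]=\mathbf Z[\Delta_1,\Delta_2,\Delta_3]$. It follows that $p^d$ divides $L$, and so $p^d\leq3e-2$. ∎

## §2. Local cohomology that is not a union of Ext modules

Put $\ell=2$ if $\operatorname{char}k\neq2$, and $\ell=3$ if $\operatorname{char}k=2$. Let $I\subset R=k[X_1,\ldots,X_5]$ be the ideal of relations among the five forms
$$x^\ell,\quad x^{\ell-1}y,\quad x^{\ell-1}z+y^\ell,\quad y^{\ell-1}z,\quad z^\ell.$$
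Forms of this kind occur in the study of separating invariants; see Dufresne and Jeffries [2015].

**Theorem 2.1.** *The ideal $I$ is prime of height two, and $H^i_I(R)=0$ for $i\neq2$. For every ideal $J$ with radical $I$, homogeneous or not, the projective dimension of $(R/J)_{\mathfrak m}$ is at least three. In particular, no such $J$ is full.*

The obstruction is topological. The lemma below uses the incidence variety of a degeneracy locus, as in Fulton and Lazarsfeld [1981]. Étale cohomology has been used in a similar way to bound numbers of equations; see Barile and Lyubeznik [2005].

In this section, cohomology of varieties is étale cohomology with coefficients in $\mathbf Z/\ell$, over an algebraically closed field. We use the standard results in Milne [1980]. Among them is Artin's theorem that an affine variety of dimension $N$ has no cohomology in degrees $>N$.

**Lemma 2.2.** *Let $\Omega$ be a smooth affine variety of dimension $n\geq5$. Let $J\subset\mathcal O(\Omega)$ be a proper ideal of height two with a resolution*
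$$0\longrightarrow\mathcal O(\Omega)^t\xrightarrow{\ \varphi\ }\mathcal O(\Omega)^{t+1}\longrightarrow J\longrightarrow0.$$
*Then $Z=V(J)$ satisfies $H^2_c(Z)=0$.*

*Proof.* The matrix $\varphi(x)$ is injective exactly when $J$ is principal at $x$, that is, when $x\notin Z$. Put $W=\Omega\times\mathbf P^{t-1}$ and
$$Y=\{(x,[v])\in W\mid\varphi(x)v=0\}.$$
The projection $\pi:Y\to Z$ is proper, and its fibers are nonempty projective spaces. By proper base change, $\pi_*\mathbf Z/\ell=\mathbf Z/\ell$ and $R^1\pi_*\mathbf Z/\ell=0$. The Leray spectral sequence gives an injection $H^2_c(Z)\to H^2_c(Y)$.

The variety $U=W\setminus Y$ is smooth of dimension $N=n+t-1$. It is covered by the $t+1$ affine open sets on which one coordinate of $\varphi(x)v$ is nonzero. Artin's theorem and the Mayer–Vietoris spectral sequence give $H^q(U)=0$ for $q>N+t$. By Poincaré duality, $H^q_c(U)=0$ for $q<N-t=n-1$. In particular $H^3_c(U)=0$.

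Similarly $H^q_c(\Omega)=0$ for $q<n$, so $H^2_c(W)=0$ by the Künneth formula. The exact sequence
$$H^2_c(W)\longrightarrow H^2_c(Y)\longrightarrow H^3_c(U)$$
now shows that $H^2_c(Y)=0$. ∎

*Proof of Theorem 2.1.* By faithfully flat base change, we may assume that $k$ is algebraically closed. Let $A\subset k[x,y,z]$ be the subring generated by all forms of degree $\ell$. It is Cohen–Macaulay of dimension three, and $\operatorname{Spec}A=\mathbf A^3/\mu_\ell$. The five forms vanish simultaneously only at the origin. So $A$ is finite over $R/I$, and $I$ has height two.

The five forms also separate the $\mu_\ell$-orbits. If $x\neq0$, the first form determines $x$ up to $\mu_\ell$, and the next two then determine $y$ and $z$. If $x=0$ and $y\neq0$, we use the third and fourth forms. If $x=y=0$, we use the fifth. Hence $\operatorname{Spec}A\to V(I)$ is a finite universal homeomorphism.

We show next that $H^i_I(R)=0$ for $i>2$. The vanishing for $i<2$ follows from the height.

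In characteristic zero we may take $k=\mathbf C$, because $I$ is defined over $\mathbf Q$. The five quadrics define the projection of the Veronese surface in $\mathbf P^5$ from a symmetric matrix of rank three. This point is off the secant variety, so the image $V\subset\mathbf P^4$ is isomorphic to $\mathbf P^2$. The complement of a smooth connected surface in $\mathbf P^4_{\mathbf C}$ with $b_1=0$ has coherent cohomological dimension at most one (Hartshorne [1970, Chapter III, §7], Ogus [1973]). This gives the vanishing.

In characteristic $p$, a finite universal homeomorphism factors a power of Frobenius (Kollár [1997, Proposition 6.6]). So there is a power $q$ of $p$ such that $a^q\in R/I$ for all $a\in A$. Let $F^*$ denote base change along the $q$-th power map of $R$. The natural surjection $R/I^{[q]}\to R/I$ factors as
$$R/I^{[q]}=F^*(R/I)\longrightarrow F^*A\longrightarrow R/I,$$
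where the second map is $r\otimes a\mapsto ra^q$. The module $F^*A$ has projective dimension two, since $A$ does. Therefore $\operatorname{Ext}^i_R(R/I,R)\to\operatorname{Ext}^i_R(R/I^{[q]},R)$ is zero for $i>2$. Applying $F^*$ repeatedly, we see that all the transition maps for the sequence $I^{[q^s]}$ are zero. The vanishing follows.

Now suppose that $J$ has radical $I$ and that $(R/J)_{\mathfrak m}$ has projective dimension at most two. Then $J$ has a resolution as in Lemma 2.2 on an affine neighborhood $\Omega$ of the origin. Let $Z'\subset\operatorname{Spec}A$ be the preimage of $\Omega$, and let $o\in Z'$ be the vertex. Universal homeomorphisms preserve étale cohomology, so the lemma gives $H^2_c(Z')=0$. Hence $H^2_c(Z'\setminus o)=0$. Since $Z'\setminus o$ is a smooth threefold, Poincaré duality gives $H^4(Z'\setminus o)=0$.

Both $Z'$ and $\operatorname{Spec}A$ are affine threefolds. By Artin's theorem and excision,
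$$H^4(Z'\setminus o)\cong H^5_{\{o\}}(\operatorname{Spec}A)\cong H^4(\operatorname{Spec}A\setminus o).$$
But $\operatorname{Spec}A\setminus o$ is the complement of the zero section in the line bundle $\mathcal O_{\mathbf P^2}(-\ell)$, whose first Chern class is zero modulo $\ell$. The Gysin sequence
$$H^2(\mathbf P^2)\xrightarrow{\ 0\ }H^4(\mathbf P^2)\longrightarrow H^4(\operatorname{Spec}A\setminus o)$$
shows that the last group is nonzero. This is a contradiction.

Thus $\operatorname{Ext}^i_R(R/J,R)\neq0$ for some $i\geq3$, while $H^i_I(R)=0$. So $J$ is not full. ∎

## §3. Ext modules as Tor modules

Let $J$ be a nonzero proper monomial ideal with radical $B$. A *cover* of $B$ is a subset of $[n]$ that meets the support of every monomial in $B$. The Alexander dual $B^\vee$ is generated by the monomials $X^K$, where $K$ is a cover.

For $S\subset[n]$, let $J_S$ be the ideal obtained from $J$ by setting $X_j=1$ for $j\notin S$. For $a\in\mathbf N^n$, define
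$$J^\vee_a=(X^S\mid X^a\notin J_S).$$
The condition $X^a\notin J_S$ is preserved when $S$ is enlarged, and it forces $S$ to be a cover. So $X^S\in J_a^\vee$ if and only if $X^a\notin J_S$, and $J_a^\vee\subset B^\vee$. Only finitely many ideals $J_a^\vee$ occur.

The first isomorphism below is a form of the formula of Takayama [2005]; see also the remark after Corollary 2.2 in Mustață [2000]. What we need is its compatibility with the map to local cohomology.

**Theorem 3.1.** *For $\alpha\in\mathbf Z^n$, put $S=\{j\mid\alpha_j<0\}$ and $a_j=\max(-\alpha_j-1,0)$. There are isomorphisms*
$$\operatorname{Ext}^i_R(R/J,R)_\alpha\cong\operatorname{Tor}^R_{|S|-i}(J^\vee_a,k)_S,\qquad H^i_B(R)_\alpha\cong\operatorname{Tor}^R_{|S|-i}(B^\vee,k)_S,$$
*under which the natural map is induced by the inclusion $J_a^\vee\subset B^\vee$. In particular, $J$ is full if and only if $\operatorname{Tor}^R(J^\vee_a,k)\to\operatorname{Tor}^R(B^\vee,k)$ is injective for every $a\in\mathbf N^n$.*

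*Proof.* Put $\beta=-\alpha-(1,\ldots,1)$. By local duality, $\operatorname{Ext}^i_R(R/J,R)_\alpha$ is dual to $H^{n-i}_{\mathfrak m}(R/J)_\beta$. We compute the latter with the Čech complex on the variables.

The degree $\beta$ part of $(R/J)_{X^F}$ is zero unless $F=([n]\setminus S)\cup T$ with $T\subset S$. For such $F$, it is one-dimensional if $X^a\notin J_{S\setminus T}$, and zero otherwise. So the dual complex has a basis indexed by the subsets $T\subset S$ with $X^{S\setminus T}\in J^\vee_a$. Up to the signs of the basis vectors, it is the degree $S$ part of the Koszul complex of $X_1,\ldots,X_n$ on $J_a^\vee$. The equality $|F|=n-i$ becomes $|T|=|S|-i$. This gives the first isomorphism.

If $L\subset J$ is another monomial ideal with radical $B$, the surjection $R/L\to R/J$ dualizes to the inclusion of Koszul complexes given by $J^\vee_a\subset L^\vee_a$. For $L=B^{[d]}$ and $d\gg0$ we have $L^\vee_a=B^\vee$. Passing to the limit gives the second isomorphism and the compatibility.

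For the last assertion, note that the Tor modules of a squarefree monomial ideal live in squarefree degrees. Moreover, their degree $S$ part for $J_a^\vee$ depends only on the $a_j$ with $j\in S$. ∎

**Remark.** Take $J=B^{[d]}$. Then $J_a^\vee$ is generated by the $X^K$ for which $K$ is a cover and $a_j<d$ for all $j\in K$. If $\alpha\geq(-d,\ldots,-d)$, this ideal is $B^\vee$. Otherwise some variable indexed by $S$ occurs in none of its minimal generators, and its Tor modules vanish in degree $S$. This recovers Theorem 1.1 of Mustață [2000].

Write $a(K)=\sum_{j\in K}a_j$. The symbolic power $B^{(d)}$ is spanned by the monomials $X^a$ with $a(K)\geq d$ for all minimal covers $K$. Hence
$$(B^{(d)})^\vee_a=(X^K\mid K\text{ a minimal cover},\ a(K)<d).\tag{2}$$

We record a special case of the observation of Eisenbud, Mustață and Stillman [2000] that full ideals have no embedded primes.

**Corollary 3.2.** *If $B^d$ is full, then $B^d=B^{(d)}$.*

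*Proof.* Suppose that $X^a\notin B^d$, so that $(B^d)^\vee_a\neq0$. Injectivity on $\operatorname{Tor}_0$ shows that this ideal contains $X^K$ for some minimal cover $K$. Then $X^a\notin(B^d)_K=(X_j\mid j\in K)^d$. ∎

## §4. The ordinary powers of a squarefree monomial ideal

Let $B$ be a nonzero proper squarefree monomial ideal, and let $\mathcal C$ be the set of supports of its minimal generators. We call $B$ *binary* if $|C\cap K|$ is odd for every $C\in\mathcal C$ and every minimal cover $K$. The equality $B^d=B^{(d)}$ for all $d$ is the *max-flow min-cut property* of the clutter $\mathcal C$. Both conditions hold, for instance, for the ideal of paths between two vertices of an undirected graph.

For a cover $S$, let $r(S)$ be the rank over $\mathbf F_2$ of the exponent vectors of the minimal generators of $B_S$.

**Theorem 4.1.** *Suppose that $B$ is binary and that $B^d=B^{(d)}$ for all $d$. Then for all $i$ and $d$ the natural map*
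$$\operatorname{Ext}^i_R(R/B^d,R)\longrightarrow H^i_B(R)$$
*is injective. With $S$ and $a$ as in Theorem 3.1, its image in degree $\alpha$ is the subspace*
$$\operatorname{Tor}^R_{|S|-i}\bigl((X^K\mid K\text{ a minimal cover},\ a(K)<d),\,k\bigr)_S\subset\operatorname{Tor}^R_{|S|-i}(B^\vee,k)_S.$$
*It is zero unless $S$ is a cover and $i=r(S)$.*

The proof rests on two complementary bounds for projective dimension. The first step in (a), the bound by the analytic spread, is due to Eisenbud and Huneke [1983]. It was applied to ideals with constant depth function by Herzog and Vladoiu [2013].

**Lemma 4.2.** *Under the hypotheses of Theorem 4.1, put $r=r([n])$.*

*(a) $\operatorname{pd}R/B^d\leq r$ for all $d$.*

*(b) If $L$ is generated by a subset of the minimal generators of $B^\vee$, then $\operatorname{pd}B^\vee/L\leq n-r$.*

*Proof.* (a) The Rees algebra $\mathcal R=R[BT]$ is spanned by the monomials $X^aT^e$ with $a\geq0$, $e\geq0$ and $a(K)\geq e$ for all minimal covers $K$. It is therefore a normal semigroup ring, and it is Cohen–Macaulay by Hochster [1972]. Then $G=\mathcal R/B\mathcal R$ is Cohen–Macaulay of dimension $n$, by Huneke [1982].

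Let $s=\dim\mathcal R/\mathfrak m\mathcal R$. The ideal $\mathfrak mG$ has grade $n-s$, so each $B^e/B^{e+1}$ has depth at least $n-s$. Hence $\operatorname{pd}R/B^d\leq s$. It remains to prove that $s\leq r$.

Choose a minimal prime $\mathfrak p$ of $\mathfrak m\mathcal R$ with $\dim\mathcal R/\mathfrak p=s$. It is generated by monomials. Let $\mathcal C'$ be the set of $C\in\mathcal C$ with $X^CT\notin\mathfrak p$. Then $s$ is the rank of the lattice $\Lambda\subset\mathbf Z^{n+1}$ generated by the vectors $(C,1)$, for $C\in\mathcal C'$.

Suppose that $v\in\mathbf Z^{n+1}$ and $2v\in\Lambda$. After adding an element of $\Lambda$ to $v$, we may assume that $2v$ is a nonnegative integer combination of these generators. Then $v$ satisfies the inequalities defining $\mathcal R$. The corresponding monomial is not in $\mathfrak p$, because its square is not. So it is a product of monomials $X^CT$ with $C\in\mathcal C'$, and $v\in\Lambda$.

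This shows that $\Lambda/2\Lambda\to\mathbf F_2^{n+1}$ is injective. Thus $s$ is the rank over $\mathbf F_2$ of the vectors $(C,1)$, for $C\in\mathcal C'$. Fix a minimal cover $K$. Since $B$ is binary, the last coordinate of each of these vectors is congruent modulo $2$ to the sum of its coordinates indexed by $K$. Deleting the last coordinate does not change the rank, and so $s\leq r$.

(b) For $U\subset[n]$, put
$$A_U=\{x\in\mathbf F_2^n\mid\operatorname{supp}x\subset U,\ \langle x,C\rangle=1\text{ for all }C\in\mathcal C\}.$$
Every minimal cover belongs to $A_{[n]}$, which is an affine space of dimension $n-r$. If $U$ is a nonempty union of minimal covers, then $A_U$ is a nonempty affine subspace, and $U$ is the union of the supports of its points. Therefore a chain $U_0\subsetneq\cdots\subsetneq U_j$ of such unions has $j\leq n-r$.

By the Taylor resolutions of $L$ and $B^\vee$, every multidegree of $\operatorname{Tor}^R(B^\vee/L,k)$ is such a union. Consider the minimal multigraded resolution of $B^\vee/L$. The image of a basis element in homological degree $j\geq1$ involves a basis element in homological degree $j-1$ of strictly smaller multidegree. So a nonzero $j$-th term produces a chain of length $j$, and $j\leq n-r$. ∎

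*Proof of Theorem 4.1.* Fix $\alpha$, and let $L$ be the ideal in (2). By Theorem 3.1, we have to study the maps
$$\operatorname{Tor}^R_j(L,k)_S\longrightarrow\operatorname{Tor}^R_j(B^\vee,k)_S,\qquad j=|S|-i.$$
Both sides vanish if $S$ is not a cover.

If $S$ is a cover, consider $B_S$ as an ideal of $k[X_j\mid j\in S]$. Its minimal covers are those of $B$ contained in $S$, and its minimal generators have the form $X^{C\cap S}$. So it is binary. Its ordinary and symbolic powers agree, by localization. Replacing $B$ by $B_S$ does not change the maps above, so we may assume that $S=[n]$.

For $j<n-r$, the source is $\operatorname{Ext}^{n-j}_R(R/B^d,R)_\alpha$, which is zero by Lemma 4.2(a). For $j\geq n-r$, the kernel is a quotient of $\operatorname{Tor}^R_{j+1}(B^\vee/L,k)_S$, which is zero by Lemma 4.2(b). This proves injectivity.

Finally, Lemma 4.2(b) applied to the zero ideal shows that the target vanishes for $j>n-r$. So the image can be nonzero only for $j=n-r$, that is, for $i=r$. ∎

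We now prove a converse. A *restriction* of $B$ is the ideal obtained by setting some of the variables, possibly none, equal to $0$. It is viewed in the polynomial ring on the remaining variables. A *minor* is obtained by setting some variables equal to $0$ and others equal to $1$. Consider the ideals
$$P_4=(X_1X_2,\,X_2X_3,\,X_3X_4),$$
$$D_s=(X_0X_1,\ldots,X_0X_s,\,X_1\cdots X_s)\quad(s\geq2),$$
$$Q_6=(X_1X_3X_5,\,X_1X_4X_6,\,X_2X_3X_6,\,X_2X_4X_5).$$

We use two theorems of Seymour. A clutter is binary if and only if it has no minor isomorphic to $P_4$ or to some $D_s$ (Seymour [1976]). A binary clutter has the max-flow min-cut property if and only if it has no minor isomorphic to $Q_6$ (Seymour [1977]).

**Theorem 4.3.** *For a nonzero proper squarefree monomial ideal $B$, the following are equivalent.*

*(a) Every power of every nonzero restriction of $B$ is full.*

*(b) For some $d\geq2$, the $d$-th power of every nonzero restriction of $B$ is full.*

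*(c) $B$ has no minor isomorphic to $P_4$, $D_s$ or $Q_6$.*

*(d) $B$ is binary and $B^d=B^{(d)}$ for all $d$.*

*Proof.* Seymour's theorems show that (c) and (d) are equivalent. Condition (c) passes to restrictions, so it implies (a) by Theorem 4.1. Clearly (a) implies (b).

Assume (b). Fullness is preserved by setting variables equal to $1$, by localization and faithfully flat descent. So it suffices to show that the $d$-th powers of $P_4$, $D_s$ and $Q_6$ are not full for any $d\geq2$.

If $P_4^d$ were full, it would equal $P_4^{(d)}$, by Corollary 3.2. For $a=(0,d-1,d-1,0)$, the ideal (2) is $(X_1X_3,X_2X_4)$. Its $\operatorname{Tor}_1$ is nonzero in degree $(1,1,1,1)$. But $P_4^\vee=(X_1X_3,X_2X_3,X_2X_4)$ has only linear syzygies. This contradicts Theorem 3.1.

For $B=D_s$ or $B=Q_6$, let $M$ be the product of all the variables and $m$ the first listed generator. Every cover has at least two elements, so $m^{d-2}M\in B^{(d)}$. By Corollary 3.2, it is enough to see that $m^{d-2}M\notin B^d$.

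For $D_s$, this monomial is $X_0^{d-1}X_1^{d-1}X_2\cdots X_s$. A product of $d$ generators dividing it must use $X_1\cdots X_s$ exactly once. The other $d-1$ factors must then be $X_0X_1$, and the exponent of $X_1$ becomes too large.

For $Q_6$, the monomial has degree $3d$, so it would have to equal a product of $d$ generators. The four exponent vectors of the generators are linearly independent, and the exponent of $M$ is half their sum. Hence no such product exists. ∎

**Example.** The restrictions cannot be omitted from Theorem 4.3. Let
$$B=(X_1X_2,\,X_2X_3,\,X_3X_4,\,X_1X_4X_5).$$
Setting $X_5=0$ gives $P_4$, so $B$ is not binary. On the other hand, $B$ is obtained from the ideal $(X_1X_2,X_3X_4,X_1X_4X_5,X_2X_3X_6)$ of directed paths in a network by setting $X_6=1$. The max-flow min-cut theorem gives $B^d=B^{(d)}$ for all $d$.

The Taylor resolution of $B^\vee=(X_1X_3,X_2X_4,X_2X_3X_5)$ is minimal. So every ideal of the form (2) induces an injection on Tor, and all powers of $B$ are full by Theorem 3.1. For ideals outside the class of Theorem 4.3, that theorem remains the criterion. We do not have a structural classification of them.
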